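# What the double branched cover determines about the classical knot polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jost and Lewark proved that the oriented double branched cover of a knot determines $V(e^{\pi i/3})$ and $Q(\frac{\sqrt5-1}{2})$. We classify all evaluations of the HOMFLYPT and Kauffman polynomials with this property, over every field. For the Jones, $Q$ and HOMFLYPT polynomials we do so over every commutative ring, by computing the ideal generated by the differences between knots with the same cover. In all cases, an evaluation determined by the cover is already determined by its linking form. We also extend the Jost–Lewark formulas to all links, and show that the cover determines $V_L(e^{\pi i/3})$ exactly when $L$ is proper.

## 1. Introduction

Let $\Sigma(L)$ be the oriented double cover of $S^3$ branched along a link $L$. Call a knot invariant a *cover invariant* if it agrees on $K$ and $K'$ whenever $\Sigma(K)\cong\Sigma(K')$ as oriented manifolds.

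The HOMFLYPT polynomial satisfies $v^{-1}P_+-vP_-=zP_0$. For knots it lies in
$$R=\mathbb Z[X^{\pm1},u],\qquad X=v^2,\quad u=z^2+2.$$
The Jones polynomial $V(t)$ is the specialization $(X,u)=(t^2,t+t^{-1})$. The Kauffman polynomial $F_K(\alpha,\zeta)$ of a knot lies in $\mathbb Z[\alpha^{\pm2},\zeta/\alpha]$. It satisfies $F_K(-A^3,A+A^{-1})=V_K(A^{-4})$ and $F_K(1,\zeta)=Q_K(\zeta)$. All these polynomials equal $1$ on the unknot.

### Previous results

Put $d_p=\dim H_1(\Sigma(L);\mathbb F_p)$. For knots, the following facts are classical [Jo, LM, BLM].

* $V(1)=V(e^{2\pi i/3})=1$ and $V'(1)=0$. The values $V(-1)$ and $V(i)$ are functions of $\det K$.
* $Q(1)=Q(-2)=1$, $Q(2)=(\det K)^2$, $Q(-1)=(-3)^{d_3}$, and $Q\equiv1 \pmod 2$.

Lipson [Lip] and Rong [Ro] expressed $V(e^{\pi i/3})$ and $Q(\frac{\sqrt5-1}2)$ through Seifert or Goeritz matrices. Jost and Lewark [JL, Theorem 1.1 and §4] proved that for knots both values are explicit functions of the linking form of $\Sigma(K)$. They also observed that the Hopf links prevent their theorem on $V$ from extending to all links.

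It is well known that the full polynomials are not cover invariants. See [Mo, Pa] for constructions of knots with a common cover, and [Wat] for the analogous statement about Khovanov homology. To my knowledge, the specializations that are cover invariants have not been classified before.

### New results

Let $I_V\subset\mathbb Z[t^{\pm1}]$ be the ideal generated by all $V_K-V_{K'}$ with $\Sigma(K)\cong\Sigma(K')$. Define $I_Q\subset\mathbb Z[\zeta]$ and $I_P\subset R$ in the same way. For any ring homomorphism $\varphi$, the invariant $\varphi(V_K)$ is a cover invariant if and only if $\varphi(I_V)=0$, and likewise for $Q$ and $P$. Put
$$\Phi=(1-t)(1+t^2)(1-t^6),\qquad \Psi=2(\zeta^2-1)(\zeta^2-4)(\zeta^2+\zeta-1),$$
$$\tau=1-uX+X^2,\qquad J=\bigl(u+X+X^2,\ (1+X)(1-X^3)\bigr)\subset R.$$

**Theorem 1.** *We have*
$$I_V=(\Phi),\qquad I_Q=(\Psi),\qquad I_P=\tau J.$$
*The residues of $V_K$, $Q_K$ and $P_K$ modulo these ideals are determined by the linking form of $\Sigma(K)$.*

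Thus the Jost–Lewark values complete the list: no further specialization is a cover invariant, even in positive characteristic or over rings with nilpotents. For example, the complex evaluations of $P$ that are cover invariants are exactly those on the curve $\tau=0$, where $P=1$, and the four values $V(-1)$, $V(i)$, $V(e^{\pm\pi i/3})$.

**Theorem 2.** *Let $k$ be an algebraically closed field of any characteristic, and let $(\alpha,\zeta)\in k^\times\times k$. Then $F_K(\alpha,\zeta)$ is a cover invariant if and only if one of the following holds:*

1. *$\alpha^2=-1$ or $\zeta=-\alpha-\alpha^{-1}$, in which case the value is $1$;*
2. *$(\alpha,\zeta)=(-A^3,A+A^{-1})$ with $\Phi(A^{-4})=0$, in which case the value is $V_K(A^{-4})$;*
3. *$\alpha=\pm1$ and $\Psi(\alpha\zeta)=0$, in which case the value is $Q_K(\alpha\zeta)$.*

*In each case the value is determined by the linking form.*

For $F$, this gives the zero set of the corresponding ideal. We do not compute that ideal itself.

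Now let $L$ be any oriented link, with signature $\sigma$. Write $H_1(\Sigma(L))=\mathbb Z^b\oplus T$ with $T$ finite, and let $\lambda$ be the linking form on $T$. Its sign is fixed as in [JL]: a symmetrized Seifert matrix $M_0\oplus0$ with $\det M_0\ne0$ gives $\lambda(w,w')=w^\top M_0^{-1}w'$.

For an odd prime $p$, diagonalize the $p$-part of $\lambda$ as $\bigoplus_j\langle a_j/p^{k_j}\rangle$, and let $h$ be the prime-to-$p$ part of $|T|$. The Legendre symbol
$$\eta_p=\left(\frac{h\prod_j a_j}{p}\right)$$
is an invariant of $\lambda$ [Wal]. Recall that $L$ is *proper* if each component has even linking number with the union of the others.

**Theorem 3.** *For every oriented link $L$, including those of determinant zero, and with $t^{1/2}=e^{\pi i/6}$,*
$$V_L(e^{\pi i/3})=i^{-\sigma-b}\,\eta_3\,(-i\sqrt3)^{d_3},\qquad Q_L\Bigl(\tfrac{\sqrt5-1}2\Bigr)=\eta_5\,(\sqrt5)^{d_5}.$$
*Moreover:*

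1. *$L$ is proper if and only if $\lambda(w,w)=0$ whenever $2w=0$.*
2. *If $L$ is proper, then $V_L(e^{\pi i/3})$ is determined by $(b,T,\lambda)$. Indeed,*
$$i^{\sigma}=\frac1{|T|}\Bigl(\sum_{w\in T}e^{2\pi i\,\psi(w)}\Bigr)^2$$
*for every even function $\psi:T\to\mathbb Q/\mathbb Z$ with $\psi(w+w')-\psi(w)-\psi(w')=\lambda(w,w')$.*
3. *If $L$ is not proper, then the links with cover $\Sigma(L)$ realize exactly the two values $\pm V_L(e^{\pi i/3})$.*

For knots, $i^\sigma=(-1)^{(\det K-1)/2}$, and Theorem 3 reduces to the formulas of [JL], with their $r_{p,k}$ read as counting non-residue summands. Its proof is a short deduction from [Lip, Ro], and is related to the Gauss sum invariants of [KMM, MOO].

The main work lies in the converse directions of Theorems 1 and 2. They come from one three-parameter family of knots whose covers are symmetric in the three parameters.

## 2. Links: proof of Theorem 3

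Let $L$ have $c$ components, and let $M=M_0\oplus 0$ be the $n\times n$ symmetrized Seifert matrix of a connected Seifert surface. Modulo $p$, the matrix $M$ is congruent to $M_1\oplus0$ with $M_1$ invertible. Put $\epsilon_p=\bigl(\frac{\det M_1}{p}\bigr)$. The theorems of Lipson and Rong (see also [JL, §§2, 4, 5]) state that
$$V_L(e^{\pi i/3})=(-1)^{(n+c-1)/2}\,\epsilon_3\, i^{c-1}(-i\sqrt3)^{d_3},\qquad Q_L\Bigl(\tfrac{\sqrt5-1}2\Bigr)=\epsilon_5(\sqrt5)^{d_5}.$$

Over the $p$-adic integers, $M_0\cong M_1\oplus\bigoplus_j\langle p^{k_j}u_j\rangle$ with $M_1$ unimodular, $u_j$ units and $k_j\geq 1$. The $p$-part of $\lambda$ is then $\bigoplus_j\langle u_j^{-1}/p^{k_j}\rangle$. Let $n_-$ be the number of negative eigenvalues of $M$. Since $\det M_0=(-1)^{n_-}|T|$, comparing determinants gives
$$\epsilon_p=\Bigl(\frac{-1}p\Bigr)^{n_-}\eta_p .$$
This proves the formula for $Q$. Since $n=\sigma+b+2n_-$ and $n+c-1$ is even,
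$$(-1)^{(n+c-1)/2+n_-}=i^{-(\sigma+b+c-1)}.$$
This proves the formula for $V$.

(1) The elements killed by $2$ are the classes $w=[M\xi/2]$ with $M\xi\equiv0 \pmod 2$, and $\lambda(w,w)=\xi^\top M\xi/4$ modulo $1$. On such $\xi$ this expression is additive, and it vanishes on $2\mathbb Z^n$. Modulo $2$, $M$ is the intersection form of the surface, so its radical is spanned by the boundary components $L_j$. For $\xi=[L_j]$ we have $\xi^\top M\xi=-2\operatorname{lk}(L_j,L\setminus L_j)$. This proves (1).

(2) For $\psi_0(w)=\frac12w^\top M_0^{-1}w$, Milgram's formula [MH, Appendix 4] gives $\sum_w e^{2\pi i\psi_0(w)}=|T|^{1/2}e^{\pi i\sigma/4}$. Any other $\psi$ differs from $\psi_0$ by an even homomorphism, hence by $\lambda(w_0,\cdot)$ with $2w_0=0$. Then $\psi(w)=\psi_0(w+w_0)-\psi_0(w_0)$. So the square of the sum is multiplied by $e^{-2\pi i\lambda(w_0,w_0)}$, which is $1$ by (1).

(3) We have $\sigma+b\equiv c-1=d_2\pmod 2$. So the cover always determines $V_L(e^{\pi i/3})\neq0$ up to sign. Reversing a component $L_j$ preserves the cover and multiplies $V_L$ by $t^{-3\operatorname{lk}(L_j,L\setminus L_j)}$. At $t=e^{\pi i/3}$ this factor is $-1$ when the linking number is odd. ∎

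## 3. What the linking form determines

Let $S=\mathbb Z[X^{\pm1},s^{\pm1}]$. With $u=s+s^{-1}$, it is a free $R$-module, and any two consecutive powers of $s$ form a basis. Write $\bar f(s)=f(s^{-1})$ and $\partial_s f=(f-\bar f)/(s-s^{-1})$. Define
$$C=(1-Xs^{-2})(1+Xs^{-1}),\qquad \pi:S\to R,\quad \pi(f)=\partial_s(Cf).$$
The map $\pi$ is $R$-linear. We compute
$$\pi(s)=1+X+uX^2,\qquad \pi(s^2)=u+X+X^2,\qquad \pi(s)-X^2\pi(s^2)=(1+X)(1-X^3).$$
Also $C\bar C$ is symmetric. Hence
$$\pi(S)=J,\qquad \pi(\bar C)=0. \tag{1}$$

**Lemma 4.** *If $K$ and $K'$ have isometric linking forms, then $V_K-V_{K'}\in(\Phi)$, $Q_K-Q_{K'}\in(\Psi)$ and $P_K-P_{K'}\in\tau J$.*

*Proof.* The roots of $\Phi$ are $1$, which is double, and the roots of unity of orders $2,3,4,6$, which are simple. The roots of $\Psi/2$ are $\pm1$, $\pm2$ and $(-1\pm\sqrt5)/2$. Both polynomials are monic. So the first two claims follow from the classical facts in §1, Theorem 3 and Galois conjugation.

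Since $P=1$ when $z=v^{-1}-v$, the polynomial $\tau$ divides $P_K-P_{K'}$. The ring $R/J\cong\mathbb Z[X]/((1+X)(1-X^3))$ embeds in $\mathbb C^4$ by evaluation at the points $(X,u)=(t^2,t+t^{-1})$ with $t=-1,i,e^{\pm\pi i/3}$. At these points $P_K=P_{K'}$, while $\tau=(1-t)(1-t^3)\ne0$. So $(P_K-P_{K'})/\tau\in J$. ∎

## 4. A symmetric family of covers

Draw braids vertically. Let $\rho(l)$ be the two-strand tangle formed by a *horizontal* row of $|l|$ crossings. Each crossing is a copy of the positive braid generator if $l>0$, and of its inverse if $l<0$. Thus $\rho(\pm1)=\sigma_1^{\pm1}$, and $\rho(0)$ is the cup–cap tangle $e$.

On three strands, let $\rho_j(l)$ be this tangle placed on strands $j,j+1$, and let $\Delta^2=(\sigma_1\sigma_2)^3$ be the full twist. For $l,m,n\in\mathbb Z$ define
$$K(l,m;n)=\text{the closure of }\ \rho_1(l)\,\rho_2(m)\,\Delta^{-4n}.$$

For $n=0$ this is an unknot diagram with $|l|+|m|$ kinks and writhe $l+m$. Since $\Delta^4$ is a pure braid, every $K(l,m;n)$ is a knot. Strands $1,2$ are oriented in parallel exactly when $l$ is odd, and strands $2,3$ exactly when $m$ is odd. So the diagram has writhe
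$$l+m+4n-16n\epsilon,\qquad \epsilon=\begin{cases}1& lm\text{ odd},\\0& lm\text{ even}.\end{cases}\tag{2}$$

The following proof uses Montesinos's correspondence between rational tangle replacement and surgery [Mo].

**Proposition 5.** *The oriented manifold $\Sigma(K(l,m;n))$ is symmetric in $l,m,n$.*

*Proof.* In $T^3=\mathbb R^3/\mathbb Z^3$ take the disjoint circles
$$C_1=\{(*,0,\tfrac12)\},\qquad C_2=\{(\tfrac12,*,0)\},\qquad C_3=\{(0,\tfrac12,*)\},$$
framed by parallel translation. We claim that $\Sigma(K(l,m;n))$ is obtained by surgery on them with coefficients $(\varepsilon l,\varepsilon m,\varepsilon n)$, for a fixed sign $\varepsilon$.

The double cover of a disc branched at three points is a one-holed torus. The cover of the closed trivial 3-braid is the open book with this page and trivial monodromy. This manifold is $0$-surgery on $C_3\subset T^3$.

The arcs joining strands $1,2$ and strands $2,3$, taken at two different levels, lift to $C_1$ and $C_2$. Their page framings are the translation framings. Inserting $\rho_1(0)$ performs $0$-surgery on $C_1$. Each further horizontal half twist lifts to a Dehn twist along the meridian of $C_1$. So inserting $\rho_1(l)$ performs $\varepsilon l$-surgery on $C_1$. Here $\varepsilon=\pm1$ is the surgery coefficient that inserts the Dehn twist $t_1$ covering $\sigma_1$ into the monodromy. The twist $t_2$ covering $\sigma_2$ has the same handedness, so $\rho_2(m)$ gives $\varepsilon m$-surgery on $C_2$.

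By the chain relation $(t_1t_2)^6=t_\partial$, the braid $\Delta^{-4n}$ lifts to the $(-n)$th power of the boundary twist of that handedness. Inserting it is $(-\varepsilon/n)$-surgery on a meridian of $C_3$. A slam dunk removes this meridian and changes the coefficient of $C_3$ from $0$ to $\varepsilon n$. This proves the claim.

The cyclic permutation of coordinates preserves the orientation of $T^3$ and cyclically permutes the framed circles. This gives cyclic symmetry. Finally, rotating the tangle through $180^\circ$ in its plane shows that $K(l,m;n)=K(m,l;n)$ as unoriented knots. ∎

We call $\bigl(K(l,m;n),K(l,n;m)\bigr)$ a *test pair*. We write $V(l,m;n)$ for the Jones polynomial of $K(l,m;n)$, and similarly for $Q$, $P$ and $F$. By Lemma 4 and Proposition 5, Theorem 1 follows once we show that the test pairs generate the three ideals.

## 5. The polynomials of the family

Put $z=q-q^{-1}$ and
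$$[n]_w=\frac{w^n-1}{w-1},\qquad \langle j\rangle=\frac{q^j-q^{-j}}z,\qquad \{j\}=\frac{aq^j-a^{-1}q^{-j}}z,\qquad Z=a^{-4}\Delta^{-4}.$$

### 5.1 The Kauffman polynomial

Let $D$ be the Dubrovnik invariant of diagrams. It satisfies $\sigma_1-\sigma_1^{-1}=z(1-e)$, a positive kink contributes a factor $a$, and a round circle has value $1$. For a knot, $a^{-\text{writhe}}D=F_K(ia,-iz)$ [Li1]. Set
$$x=(aq)^{-1},\qquad y=-q/a .$$
In Kauffman's variables, $xy=\alpha^{-2}$ and $x+y=\zeta/\alpha$. So $F_K$ becomes a symmetric Laurent polynomial $F_K[x,y]$ with integer coefficients, and
$$F_K[-y^2,y]=V_K(y^2),\qquad F_K[y^{-1},y]=Q_K(y+y^{-1}).$$

We use the known structure of the three-strand Birman–Murakami–Wenzl algebra over $\mathbb Q(a,q)$ [BW, We]. It is semisimple with four irreducible representations. On one of them $\Delta^2=a^{-2}$, so $Z=1$. The other three factor through the Hecke quotient, in which $e_1=e_2=0$ and $g_j=\sigma_j/a$ satisfies $(g_j+x)(g_j+y)=0$. Their characters are as follows.

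* $\chi_+$ is one-dimensional, with $g_j\mapsto-y$ and $\Delta^2\mapsto q^6$.
* $\chi_-$ is one-dimensional, with $g_j\mapsto-x$ and $\Delta^2\mapsto q^{-6}$.
* $\chi_0$ is two-dimensional, with $\chi_0(g_j)=-x-y$, $\chi_0(g_1g_2)=xy$ and $\Delta^2\mapsto1$.

So $Z$ acts on them by the scalars
$$\mu_+=x^8y^{-4},\qquad \mu_-=y^8x^{-4},\qquad \mu_0=x^2y^2.$$

The value of $D$ on the closure of a tangle is a linear combination of the four characters. By Wenzl's weight formula [We], the coefficients of $\chi_+$ and $\chi_0$ are
$$w_+=\frac{\{0\}\{1\}(\{2\}+\langle3\rangle)}{(1+\{0\})\langle2\rangle\langle3\rangle}=\frac{y(x^3-y^2)(1+x)(1+xy)}{(x^2-y^2)(x^3+y^3)},$$
$$w_0=\frac{\{1\}\{-1\}(\{0\}+\langle3\rangle)}{(1+\{0\})\langle3\rangle}=-\frac{(x+y^2)(y+x^2)(1+x)(1+y)}{(x+y)(x^3+y^3)}.$$
The coefficient of $\chi_-$ is $w_-(x,y)=w_+(y,x)$.

Let $\Lambda=\mathbb Z[a^{\pm1},q^{\pm1},z^{-1}]$ and $H=\Lambda[g]/((g+x)(g+y))$. Define a bilinear form on $H$ by
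$$B_n(h,h')=\sum_{j\in\{+,0,-\}}w_j\,(\mu_j^n-1)\,\chi_j\bigl(h(g_1)h'(g_2)\bigr).\tag{3}$$
This is the value of $D$ on the closure of $h(g_1)h'(g_2)(Z^n-1)$. In particular, $B_n$ takes values in $\Lambda$, although the individual weights have other denominators.

Let $r_l$ be the image of $a^{-l}\rho(l)$ in the Hecke quotient. Then $r_0=0$ and $r_{\pm1}=g^{\pm1}$. A quarter turn takes $\rho(l)$ to $\sigma_1^{-l}$, and $\sigma_1^{-1}$ satisfies the cubic equation with roots $a,q^{-1},-q$. Hence the sequence $(r_l)$ lies in $H$ and is annihilated by
$$(E-1)(E-x)(E-y),\tag{4}$$
where $E$ is the shift operator. For instance, $r_2=(x+y)(g-1)$. By (2),
$$F(l,m;n)=(xy)^{-8n\epsilon}\,G(l,m,n),\qquad G(l,m,n)=1+B_n(r_l,r_m).\tag{5}$$

We record two specializations. Let $\beta_l$ be the value of $r_l$ at $g=-y$.

For $x=-y^2$ and $t=y^2$, we have $w_0=0$, $\mu_-=1$, $w_+=t+t^{-1}$, $\mu_+=t^6$ and $\beta_l=-y[l]_{-t}$. Therefore
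$$V(l,m;n)=t^{-12n\epsilon}\Bigl(1+(1+t^2)\,[l]_{-t}\,[m]_{-t}\,(t^{6n}-1)\Bigr).\tag{6}$$

For $x=y^{-1}$ and $\zeta=y+y^{-1}$, we have $\mu_0=1$, $\mu_\pm=y^{\mp12}$ and $w_\pm=2(\zeta^2+\zeta-1)/\bigl(\zeta(y^3+y^{-3})\bigr)$. Therefore
$$Q(l,m;n)=1-\frac\Psi\zeta\,\partial_y\Bigl(y^{-6}\beta_l\beta_m[n]_{y^{-12}}\Bigr).\tag{7}$$
Here $\partial_y$ is defined like $\partial_s$, and $\beta_{\pm1}=-y^{\pm1}$, $\beta_2=-\zeta(1+y)$.

### 5.2 The HOMFLYPT polynomial

Now put $a=v^{-1}$ and $s=q^2$. For $a=q^N$, the framed HOMFLYPT invariant is the Reshetikhin–Turaev invariant of the vector representation $W$ of $U_q(\mathfrak{gl}_N)$ [RT]. The value of a closure is the quantum trace divided by $\dim_qW$. On a summand of highest weight $\nu$, the three-strand full twist acts by
$$a^{-3}q^{\sum_i\nu_i(\nu_i+N+1-2i)}.$$

**Lemma 6.** *Let $\mu=X^2s^{-2}$. Define $b_m\in S$ for $m\in\mathbb Z$ by $b_0=0$, $b_1=s$ and $b_{m+2}=Xb_m+s-1$. Then*
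$$P(2,m;n)=1-\tau\,\pi\bigl(b_m[n]_\mu\bigr).\tag{8}$$
*Moreover, at $(X,u)=(-1,\sqrt2)$ we have $P(1,1;-1)=1$ and $P(1,-1;1)=-1$.*

*Proof.* It suffices to prove (8) for $a=q^N$ and all $N\geq3$. Orient the knot so that two strands point up. The three strands then carry a module isomorphic to
$$W\otimes W\otimes W^*=W\oplus W\oplus W_+\oplus W_-.$$
Here $W_+$ and $W_-$ have highest weights $(2,0,\dots,0,-1)$ and $(1,1,0,\dots,0,-1)$. The element $Z$ acts by $1$ on the copies of $W$, by $\mu$ on $W_+$, and by $\bar\mu$ on $W_-$. The relative quantum dimensions are
$$\omega_\pm=\frac{\dim_qW_\pm}{\dim_qW}=\frac{\{\mp1\}\{\pm2\}}{\langle2\rangle}.$$

Let $a^{-m}\rho_j(m)$ act on $W_\pm$ by the scalar $\gamma_m^\pm$. Then $\gamma_0^\pm=0$, since a cup–cap factors through $W$. Also $\gamma_1^\pm=\pm q^{\pm1}/a$. The skein relation gives $\rho(m+2)-\rho(m)=za^{m+1}\cdot\mathrm{id}$, so $\gamma_{m+2}^\pm=X\gamma_m^\pm+z/a$. It follows that $\gamma^\pm_2=z/a$ and $aq\gamma_m^+=b_m$. By (2),
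$$P(2,m;n)=1+\frac za\Bigl(\omega_+\gamma_m^+(\mu^n-1)+\omega_-\gamma_m^-(\bar\mu^n-1)\Bigr).$$
Since $\tau=(1-Xs)(1-Xs^{-1})$, we have
$$\frac za\,\omega_+(\mu-1)=-\frac{aq\,\tau C}{s-s^{-1}}.$$
The substitution $q\mapsto-q^{-1}$ interchanges the two summands above, and (8) follows.

For the last assertion take $N=4$ and specialize to $q=e^{\pi i/8}$, so that $a=i$. On the summands $\mathrm{Sym}^3W$ and $\bigwedge^3W$ of $W^{\otimes3}$, the generators $\sigma_j$ act by $q$ and $-q^{-1}$ respectively. Their relative quantum dimensions are $\langle5\rangle\langle6\rangle/(\langle2\rangle\langle3\rangle)=1$ and $1$. On the remaining summands $\Delta^2=1$. As $a^{12}=1$, for $m=\pm1$ we get
$$P(1,m;n)=1+a^{-1-m}\Bigl(q^{1+m}(q^{-12n}-1)+q^{-1-m}(q^{12n}-1)\Bigr).$$
This equals $1$ for $(m,n)=(1,-1)$ and $-1$ for $(m,n)=(-1,1)$. ∎

## 6. Proof of Theorem 1

### 6.1 The Jones polynomial

Put $d(l,m,n)=\bigl(V(l,m;n)-V(l,n;m)\bigr)/\Phi\in\mathbb Z[t^{\pm1}]$. We show that these polynomials have no common zero $t\in k^\times$ in any field $k$. They then generate the unit ideal, so $I_V=(\Phi)$.

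By (6), $d(2,1,-1)=t^{-6}(1+t^5)$. So a common zero satisfies $(-t)^5=1$.

Suppose $t\neq-1$. Then $-t$ has order $5$ and $[5]_{-t}=0$. So $V(5,1;2)=t^{-24}\ne1=V(5,2;1)$, and $d(5,1,2)$ does not vanish at $t$.

It remains to exclude $t=-1$. By (6),
$$V(1,1;-1)=t^6+t^8-t^{14},\qquad V(1,-1;1)=t^{-5}+t^{-7}-t^{-11}+t^{-12}-t^{-13}.$$
Their derivatives at $-1$ are $0$ and $24$, and $\Phi'(-1)=24$. So the integer obtained by evaluating $d(1,1,-1)$ at $t=-1$ is $-1$, which is nonzero in every field.

### 6.2 The $Q$-polynomial

Put $d'(l,m,n)=\bigl(Q(l,m;n)-Q(l,n;m)\bigr)/\Psi\in\mathbb Z[\zeta]$ and $f=y^{-4}+y^{-6}+y^{-7}-y^{-17}$. By (7),
$$d'(1,1,-1)=\frac{y^7+y^{-7}}{\zeta},\qquad d'(\pm1,1,2)=\frac{\partial_y(y^{\pm1}f)}\zeta,\qquad d'(2,1,2)=\partial_y\bigl((1+y)f\bigr).$$
Suppose these have a common zero $\zeta=y+y^{-1}$ in an algebraically closed field. As polynomials in $\zeta$, the first and last have constant terms $-7$ and $2$. So $\zeta\ne0$, that is, $y^2\neq-1$.

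The first polynomial now gives $y^{14}=-1$. Also $y^2\ne1$, since otherwise the characteristic is $2$ and $\zeta=0$. The two middle equations read
$$yf(y)=y^{-1}f(y^{-1}),\qquad y^{-1}f(y)=yf(y^{-1}).$$
As $y^4\ne1$, they force $f(y)=0$. But $y^{14}=-1$ gives $f(y)=y^{-7}(1+y)(1+y^3)$. Hence $y^6=1$ and $y^2=y^{14}=-1$, a contradiction. Thus $I_Q=(\Psi)$.

### 6.3 The HOMFLYPT polynomial

By Lemma 4, the test pairs generate an ideal $\tau J'$ with $J'\subseteq J$. Suppose $J'\ne J$. The nonzero finitely generated module $J/J'$ then surjects onto a field $k=R/\mathfrak m$. Since $J'$ annihilates $J/J'$, we have $J'\subseteq\mathfrak m$.

Composing this surjection with $\pi$ gives a nonzero $R$-linear map $\ell:S\to k$ that vanishes on $\pi^{-1}(J')$. Put $\ell_j=\ell(s^j)$. We also write $X,u$ for their images in $k$. Then
$$\ell_{j+1}+\ell_{j-1}=u\ell_j.\tag{9}$$

By (8), $\ell$ kills each element $f_{m,n}=b_m[n]_\mu-b_n[m]_\mu$. Using $b_{-1}=X^{-1}$ and $b_2=s-1$, we find
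$$f_{1,2}=1+X^2s^{-1},\qquad f_{1,-1}=-X^{-2}(s^3+X),\qquad f_{2,-1}-f_{1,-1}=X^{-2}(s^2-X^3s^{-2}).$$
By the first relation and (9), we may rescale $\ell$ so that $\ell_{-1}=-1$ and $\ell_0=X^2$. The other two relations give $\ell_3=X^3\ell_{-1}$ and $\ell_2=X^3\ell_{-2}$. By (9), it follows that $\ell_{j+4}=X^3\ell_j$ for all $j$. Since $s^4=(u^3-2u)s-(u^2-1)$, this says
$$(u^3-2u)\,\ell_{j+1}=(X^3+u^2-1)\,\ell_j\qquad\text{for all }j.\tag{10}$$

By (1), $\ell$ also kills $\bar C=1+Xs-Xs^2-X^2s^3$. Substituting $\ell_1=uX^2+1$, $\ell_2=(u^2-1)X^2+u$ and $\ell_3=-X^3$ gives
$$(1-u)X+X^2+(1+u-u^2)X^3+X^5=0.\tag{11}$$

**Claim.** $\ell_j=X^2(-X^2)^j$ for all $j$.

* If $u^3-2u\ne0$, then $(\ell_j)$ is geometric by (10), and the claim holds.
* If $u=0$, then $X^3=1$ by (10), and (11) becomes $2X^2+X+1=0$. This is incompatible with $X^2+X+1=0$. So $X=1$ and $k$ has characteristic $2$. Then every $\ell_j$ equals $1$, and the claim holds.
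* If $u\ne0$ and $u^2=2$, then the characteristic is not $2$. By (10), $X^3=-1$, and (11) becomes $(1-u)(1+X)=0$. As $u\neq 1$, we get $X=-1$. So $R\to k$ factors through $R/(X+1,u^2-2)=\mathbb Z[\sqrt2]$. By Lemma 6, $P(1,1;-1)-P(1,-1;1)$ maps to $2\neq0$ in $k$. This contradicts $J'\subseteq\mathfrak m$, so this case does not occur.

The claim and the relation $\ell_{j+4}=X^3\ell_j$ give $X^5=1$. Put $t_0=-X^{-2}\in k$. Then $X=t_0^2$, and $\ell(f)=X^2f(t_0^2,t_0^{-1})$ for every $f(X,s)\in S$.

Under the substitution $(X,s)=(t^2,t^{-1})$, the element $\bar C$ becomes $0$ and $\tau C/(s-s^{-1})$ becomes $t\Phi$. For any test pair, write $P_K-P_{K'}=\tau\pi(f)$, so that $\ell(f)=0$. Then
$$(V_K-V_{K'})/\Phi=t\,f(t^2,t^{-1}),$$
and this vanishes at $t_0$. So $t_0$ is a common zero of all the $d(l,m,n)$, contradicting §6.1. Hence $J'=J$, and Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

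Choose $x,y\in k^\times$ with $xy=\alpha^{-2}$ and $x+y=\zeta/\alpha$. The three cases of the theorem become:

1. $(1+xy)(1+x)(1+y)=0$;
2. $x=-y^2$ and $\Phi(y^2)=0$, or the same with $x$ and $y$ interchanged;
3. $xy=1$ and $\Psi(x+y)=0$.

**Sufficiency.** For $a=1$, the constant $1$ satisfies the Dubrovnik relations. For $z=a-a^{-1}$, so does $\frac12\sum a^{\text{writhe}}$, where the sum is over all orientations of the diagram. These standard evaluations show that $F_K[x,y]-1$ is divisible over $\mathbb Z$ by each of $1+xy$, $1+x$ and $1+y$. This settles case 1. Cases 2 and 3 follow from Lemma 4.

**Necessity.** Suppose that $F_K[x,y]$ is a cover invariant. If $x=-y^2$, $y=-x^2$ or $xy=1$, then Theorem 1 puts us in case 2 or 3.

Suppose next that $x+y=0$. The Dubrovnik and HOMFLYPT polynomials of a knot agree at $z=0$ [Li2, Chapter 16]. So $F_K[x,y]$ is the value of $P_K$ at $(X,u)=(-xy,2)$. By Theorem 1, either $(1-X)^2=0$ or
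$$X^2+X+2=(1+X)(1-X)(1+X+X^2)=0.$$
In the second case $1+X+X^2=-1$, so $X=\pm1$, and $X=-1$ forces characteristic $2$. Thus $X=1$ in both cases, and we are in case 1.

It remains to derive a contradiction from
$$(1+x)(1+y)(x+y)(x^2y^2-1)(x+y^2)(y+x^2)\ne0.\tag{12}$$
Choose $a\in k$ with $a^{-2}=-xy$, and put $q=-ay$. This defines a homomorphism $\Lambda\to k$, under which (5) remains valid.

*Step 1: $(xy)^{16}=1$, and $G(l,m,n)=G(l,n,m)$ for all $l,m,n$.*

A sequence $(f_l)$ in $k$ that is annihilated by (4) and vanishes at all even indices is zero. To see this, write (4) as $E^3-p_1E^2+p_2E-p_3$. Then $f_1+p_2f_{-1}=0$ and $p_1f_1+p_3f_{-1}=0$. Since
$$p_1p_2-p_3=(1+x)(1+y)(x+y)\ne0,$$
we get $f_{\pm1}=0$, and hence $f=0$. By shifting, the same holds with odd indices in place of even ones.

For even $l$, Proposition 5 and (5) give $G(l,m,n)=G(l,n,m)$. Both sides are annihilated by (4) as functions of $l$, so they agree for all $l$.

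For odd $l$, the equality $F(l,1;2)=F(l,2;1)$ now reads $\bigl((xy)^{-16}-1\bigr)G(l,1,2)=0$. This too extends to all $l$. Since $G(0,1,2)=1$, we get $(xy)^{16}=1$.

*Step 2: $x^2y^2\in\{x,y\}$.*

Since $g+xyg^{-1}=-(x+y)\ne0$, the elements $r_{\pm1}$ span $H\otimes k$. So Step 1 gives
$$B_n(h,r_m)=B_m(h,r_n)\qquad\text{for all }h\in H\otimes k.\tag{13}$$
It follows that $n\mapsto B_n(h,h')$ is annihilated by (4) for all $h$ and $h'$.

On $(g_1+x)(g_2+y)$, the characters $\chi_\pm$ vanish and $\chi_0$ takes the value $-(x^2-xy+y^2)$. So (3) gives
$$B_n(g+x,g+y)=\frac{(x+y^2)(y+x^2)(1+x)(1+y)}{(x+y)^2}\,(\mu_0^n-1).$$
This is an identity in $\Lambda$, so it holds in $k$. The fraction is nonzero by (12). Hence $(\mu_0-1)(\mu_0-x)(\mu_0-y)=0$. Since $\mu_0=x^2y^2\neq 1$, Step 2 follows.

*Step 3: the contradiction.*

As $F_K[x,y]$ is symmetric, we may assume $\mu_0=x$, that is, $x=y^{-2}$. Then $xy=y^{-1}$, so $y^{16}=1$ by Step 1, and $y^2\ne1$ by (12). Therefore $y^6/x^6=y^{18}\neq1$. The denominators of the three weights are thus nonzero in $k$, and we may use (3) term by term.

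We have $\mu_-=y^{16}=1$ and $\chi_+(g_1+y)=0$. So only $\chi_0$ contributes to the instance
$$B_{-1}(g+y,g)=B_1(g+y,g^{-1})$$
of (13). Using $g^{-1}=-(g+x+y)/(xy)$, we compute
$$\chi_0\bigl((g_1+y)g_2\bigr)=-y^2,\qquad \chi_0\bigl((g_1+y)g_2^{-1}\bigr)=x/y.$$
Dividing by $w_0(\mu_0-1)\ne0$ gives $y^2/\mu_0=x/y$. With $\mu_0=x=y^{-2}$, this says $y^7=1$. Together with $y^{16}=1$ it gives $y=1$, contradicting $y^2\ne1$. ∎

## References

* [BLM] R. Brandt, W. B. R. Lickorish, K. Millett, *A polynomial invariant for unoriented knots and links*, Invent. Math. 84 (1986).
* [BW] J. Birman, H. Wenzl, *Braids, link polynomials and a new algebra*, Trans. Amer. Math. Soc. 313 (1989).
* [JL] L. Jost, L. Lewark, *Signs of knot polynomial evaluations from a topological perspective*, arXiv:2601.16588.
* [Jo] V. F. R. Jones, *Hecke algebra representations of braid groups and link polynomials*, Ann. of Math. 126 (1987).
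* [KMM] T. Kobayashi, H. Murakami, J. Murakami, *Cyclotomic invariants for links*, Proc. Japan Acad. Ser. A 64 (1988).
* [Li1] W. B. R. Lickorish, *Polynomials for links*, Bull. London Math. Soc. 20 (1988).
* [Li2] W. B. R. Lickorish, *An Introduction to Knot Theory*, Springer, 1997.
* [Lip] A. Lipson, *An evaluation of a link polynomial*, Math. Proc. Cambridge Philos. Soc. 100 (1986).
* [LM] W. B. R. Lickorish, K. Millett, *Some evaluations of link polynomials*, Comment. Math. Helv. 61 (1986).
* [MH] J. Milnor, D. Husemoller, *Symmetric Bilinear Forms*, Springer, 1973.
* [Mo] J. M. Montesinos, *Surgery on links and double branched covers of $S^3$*, Ann. of Math. Studies 84 (1975).
* [MOO] H. Murakami, T. Ohtsuki, M. Okada, *Invariants of three-manifolds derived from linking matrices of framed links*, Osaka J. Math. 29 (1992).
* [Pa] L. Paoluzzi, *Characterising knots by their branched coverings*, arXiv:2601.02148.
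* [Ro] Y. Rong, *The Kauffman polynomial and the two-fold cover of a link*, Indiana Univ. Math. J. 40 (1991).
* [RT] N. Reshetikhin, V. Turaev, *Ribbon graphs and their invariants derived from quantum groups*, Comm. Math. Phys. 127 (1990).
* [Wal] C. T. C. Wall, *Quadratic forms on finite groups, and related topics*, Topology 2 (1963).
* [Wat] L. Watson, *A remark on Khovanov homology and two-fold branched covers*, arXiv:0808.2797.
* [We] H. Wenzl, *Quantum groups and subfactors of type B, C, and D*, Comm. Math. Phys. 133 (1990).
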